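\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\title{Overshooting Giffen paradoxes in quantum market games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In quantum market games every non-Gaussian pure strategy has a non-monotone conditional supply curve, because its Wigner function is negative somewhere. We prove that, for strategies of finite risk, some such curve even leaves the interval $[0,1]$. The same holds for demand. The effect survives any price noise with tails lighter than $\exp(-C|t|^{3/2})$ for every $C$, and the exponent $3/2$ is sharp. A strategy that avoids the effect on a single interval of prices must be an entire function. These results strengthen Hudson's theorem.
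\end{abstract}

\section{Motivation}

Quantum game theory studies players whose strategies can interfere \cite{meyer,ewl}. Its version for markets \cite{qmg} describes supply and demand by a Wigner function, which may be negative. S\l adkowski \cite{giffen} read this negativity as the Giffen paradox: conditional supply and demand curves need not be monotone, and all excited states of the risk inclination operator are \emph{giffens}. The same is true of every non-Gaussian pure strategy \cite{inter}, by the theorem of Hudson \cite{hudson} and its multidimensional form due to Soto and Claverie \cite{soto}.

Later work has extended Hudson's theorem in several directions. Janssen \cite{janssen} and Boggiatto, De Donno and Oliaro \cite{bdo} treated other bilinear distributions. Brodier and Ozorio de Almeida \cite{boa} proved that \emph{Gaussian} smoothing below the Husimi threshold never removes the negativity of a pure state. Abreu, Chabaud, Dias and Prata \cite{acdp} classified the pure states whose Wigner function has a bounded nodal set.

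These results concern the sign of a density, that is, the slope of a curve. A curve that turns back may still be a probability at each price, and then the paradox is only a matter of ordering. Integrals of Wigner functions can, however, exceed one \cite{bdw}. Piotrowski, S\l adkowski and Syska \cite{inter} noticed on an example that a conditional demand curve can reach its global maximum at a finite price. Is this stronger anomaly exceptional, or is it the rule? Can inaccurate quotation of prices hide it? At how many prices does it occur?

\section{Quantum market games}

A pure strategy is a unit vector $\psi\in L^2(\R)$, written as a function of the logarithm $q$ of the buying price. Its Fourier transform is the amplitude of the conjugate selling variable $p$ \cite{qmg,giffen}. We choose units in which the economic Planck constant is $\hbar_E=2$. A strategy is \emph{Gaussian} if it is the exponential of a complex quadratic polynomial.

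The risk inclination operator is a harmonic oscillator in $p$ and $q$. A strategy therefore has finite expected risk exactly when both $\psi$ and its Fourier transform belong to the Sobolev space $H^1$. We shall need less, namely $\psi\in H^\tau$ for some $\tau>1/2$.

We write $\hat g(y)=\int g(c)e^{icy}dc$ and $\langle c\rangle=1+|c|$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

\section{Market as a noisy measuring apparatus}

The Wigner function of $\psi$ is
\[
W(q,p)=\frac1{2\pi}\int K_q(y)e^{-ipy}dy,\qquad K_q(y)=\psi(q+y)\overline{\psi(q-y)} .
\]
Suppose that the market records $p$ with an independent error $X$. Unless stated otherwise, we assume that $\Phi(s)=\E e^{sX}$ is finite for all real $s$. We put $\Lambda=\log\Phi$ on $\R$ and $m(y)=\Phi(iy)$. The recorded pseudo-probability is
\[
V(q,p)=\E\,W(q,p-X)=\frac1{2\pi}\int f_q(y)e^{-ipy}dy,\qquad f_q=mK_q .
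\]
The noiseless market of \cite{giffen} is the case $X=0$.

If $\psi\in H^\tau$ with $\tau>1/2$, then $q\mapsto K_q$ is bounded and continuous with values in the algebra $H^\tau$. Hence $q\mapsto V(q,\cdot)$ is bounded and continuous with values in $L^1$, and the integrals
\[
T^-(q,c)=\int_{-\infty}^cV(q,p)\,dp,\qquad T^+(q,c)=\int_c^\infty V(q,p)\,dp
\]
converge absolutely. Their sum is $|\psi(q)|^2$. Where $\psi(q)\ne0$, the \emph{conditional supply curve} is $c\mapsto T^-(q,c)/|\psi(q)|^2$. Up to normalization and the orientation of the axis, it is the curve $F_s$ of \cite{giffen}. It runs from $0$ to $1$, and we say that it \emph{overshoots} if it leaves $[0,1]$ on the way. Conditional demand curves are obtained by exchanging $\psi$ with its Fourier transform, so all our results apply to them too.

Two conditions on an open interval $I$ of prices will be considered.
\begin{description}
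\item[(G$_0$)] \emph{Monotone curves}: $\psi\in L^2$ and $V\ge0$ on $I\times\R$.
\item[(G$_1$)] \emph{No overshoot}: $\psi\in H^\tau$ for some $\tau>1/2$, and $T^\pm\ge0$ on $I\times\R$.
\end{description}
The index $k\in\{0,1\}$ of (G$_k$) counts the integrations. For strategies in $H^\tau$, condition (G$_0$) implies (G$_1$).

\section{Giffen paradoxes}

\begin{theorem}\label{local}
Suppose that {\rm(G$_0$)} or {\rm(G$_1$)} holds on an interval $I$ on which $\psi$ is not almost everywhere zero. Then $\psi$ agrees almost everywhere on $\R$ with an entire function that has no zeros in the strip $\re z\in I$.
\end{theorem}

\begin{theorem}\label{global}
Suppose that {\rm(G$_0$)} holds on $\R$, or that $\psi\in H^\tau$, $\tau>1/2$, and no conditional supply curve overshoots. If $\Lambda(\lambda)=o(|\lambda|^{d+1})$ as $\lambda\to\pm\infty$, with an integer $d\ge2$, then $\psi$ is the exponential of a polynomial of degree at most $d$. In particular, if $\Lambda(\lambda)=o(|\lambda|^3)$, then $\psi$ is Gaussian.
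\end{theorem}

Conversely, Gaussian strategies have $V>0$. By the Chernoff bound and Young's inequality, the condition $\Lambda=o(|\lambda|^3)$ is equivalent to
\[
t^{-3/2}\log\mathbb P(|X|>t)\longrightarrow-\infty .
\]
It covers all bounded errors and all errors with Gaussian tails. Hudson's theorem is the case (G$_0$) with $X=0$, and the argument of \cite{boa} gives the case (G$_0$) with Gaussian $X$. To our knowledge the overshoot statement and Theorem~\ref{local} are new even for $X=0$.

Here are three consequences for strategies in $H^\tau$.
\begin{itemize}
\item Let $\psi$ be non-Gaussian and $\Lambda=o(|\lambda|^3)$. One of $T^\pm$ then exceeds $|\psi(q)|^2$ somewhere. By continuity there are bounded intervals $J,J'$ with
\[
\iint_{J\times J'}V\,dq\,dp>\int_J|\psi|^2dq .
\]
The pseudo-probability of a conjunction of two events is thus larger than the true probability of one of them.
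\item If $\psi$ is not entire, the curves overshoot for an open dense set of prices $q$ in $\{\psi\ne0\}$.
\item If $\psi$ is entire and has a complex zero, as do all excited states of the risk operator, then no noise with finite exponential moments removes the overshoot.
\end{itemize}

Hudson's proof tests $W$ against Gaussians. That is not available under (G$_1$), where the admissible test functions are sums of nonnegative monotone functions of $p$. We work instead with positive definiteness in $y$ at fixed $q$, an idea used for finite phase spaces by Gross \cite{gross}. We first show that it forces $\psi$ to be analytic. We then apply the same result to the boundary values of $\psi$ and conclude that there is no boundary. The last step is in the spirit of Marcinkiewicz's theorem \cite{marc}.

\section{Regularity of strategies without overshoot}\label{reg}

We treat two settings together.

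\emph{Setting $k=0$.} Here $\psi\in L^2(I)$, and $m$ is any function holomorphic near $0$ with $m(0)=1$ and $m(-y)=\overline{m(y)}$ for real $y$. There is a measurable function $g(q,c)=g_q(c)\ge0$ such that, for almost every $q\in I$, we have $\int g_q=|\psi(q)|^2$ and $\hat g_q(y)=m(y)K_q(y)$ for almost every $y$ with $q\pm y\in I$ in a fixed neighbourhood of $0$.

Condition (G$_0$) gives this setting with $g=V$. Indeed, let $0\le\chi\in C_c^\infty(I)$. The function $\int\chi V\,dq\ge0$ is the inverse Fourier transform of the continuous integrable function $\int\chi f_q\,dq$. It is therefore integrable, with integral $\int\chi|\psi|^2$. So $\int V(q,p)\,dp=|\psi(q)|^2$ almost everywhere, and Fourier inversion applies.

\emph{Setting $k=1$.} Here (G$_1$) holds. We put $g=T^+$ for $c>0$ and $g=-T^-$ for $c<0$. This function is bounded, and $g_q'=|\psi(q)|^2\delta_0-V(q,\cdot)$.

In both settings, with $f_q=mK_q$,
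\begin{equation}\label{basic}
c^kg_q(c)\ge0,\qquad f_q(y)=k|\psi(q)|^2+(iy)^k\hat g_q(y).
\end{equation}
For $k=1$ the second identity is one of tempered distributions.

\begin{lemma}
In either setting, if $\psi$ is not almost everywhere zero on $I$, then it is real analytic and nonzero on some subinterval.
\end{lemma}

\begin{proof}
Shrink $I$ so that $|I|\le1$, the setting applies to all $y$ with $q\pm y\in I$, and $m$ is holomorphic and zero-free for $|y|\le2|I|$. For $0\le\chi\in C_c^\infty(I)$ put $\sigma(c)=\int\chi(q)|g_q(c)|\,dq$. We say that $D(\nu)$ holds if $\int_c^{c+1}\sigma=O(\langle c\rangle^{-\nu})$ for every such $\chi$.

\medskip\noindent\emph{Step 1: $D(\nu)$ implies $\psi\in H^{\tau}_{\rm loc}(I)$ for $\tau<\nu-\frac12$.}
Fix $t_0\in I$. Choose $\theta\in C_c^\infty(I)$ so that the smooth function
\[
E(t)=\int\theta(t')\,m\Big(\frac{t-t'}2\Big)\overline{\psi(t')}\,dt'
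\]
is nonzero at $t_0$. Choose $\eta\in C_c^\infty(I)$ equal to $1$ near $t_0$. The substitution $t=q+y$, $t'=q-y$ gives
\[
\widehat{\eta E\psi}(-\omega)=2\iint\eta(q+y)\theta(q-y)f_q(y)e^{-i\omega(q+y)}dy\,dq .
\]
Insert \eqref{basic} and integrate in $y$ first. For a suitable $\chi$ and every $M$ we obtain
\begin{equation}\label{inv}
|\widehat{\eta E\psi}(-\omega)|\le C_M\Big(\langle\omega\rangle^{-M}+\int\langle\omega-c\rangle^{-M}\sigma(c)\,dc\Big).
\end{equation}
Under $D(\nu)$ the right side is $O(\langle\omega\rangle^{-\nu})$ for large $M$. Dividing by $E$ near $t_0$ proves the claim.

\medskip\noindent\emph{Step 2: $\psi\in H^\tau_{\rm loc}(I)$, $\tau>0$, implies $D(2\tau)$.}
Take $\eta\in C_c^\infty(I)$ equal to $1$ on a $\delta$-neighbourhood of the support of $\chi$, and write $\eta\psi(t)=\int v(\omega)e^{i\omega t}d\omega$. For $|y|<\delta$,
\[
\int\chi(q)K_q(y)\,dq=\iint\hat\chi(\omega_1-\omega_2)v(\omega_1)\overline{v(\omega_2)}\,e^{i(\omega_1+\omega_2)y}d\omega_1d\omega_2 .
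\]
We have $\langle\omega_1+\omega_2\rangle^{2}\le C\langle\omega_1\rangle\langle\omega_2\rangle\langle\omega_1-\omega_2\rangle$. By Young's inequality the right side is therefore $\hat r_0(y)$, where $\int\langle c\rangle^{2\tau}|r_0|<\infty$.

Fix a Schwartz function $h\ge0$ that is positive on $[-1,1]$ and has $\hat h$ supported in $(-\delta,\delta)$. Define $r$ by $\hat r=\hat h\,m\,\hat r_0$. It is the convolution of $r_0$ with a Schwartz function, so $r=O(\langle c\rangle^{-2\tau})$ and $\int\langle c\rangle^{2\tau}|r|<\infty$. If $k=0$, then $h*\sigma=r$. If $k=1$, then
\[
\Big(h*\!\int\chi T^+dq\Big)(c)=\int_c^\infty r,\qquad
\Big(h*\!\int\chi T^-dq\Big)(c)=\int_{-\infty}^c r .
\]
These are $O(\langle c\rangle^{-2\tau})$ for $c>0$ and $c<0$ respectively. In each case $h$ is convolved with a nonnegative function, and $D(2\tau)$ follows.

\medskip\noindent\emph{Step 3: smoothness.}
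The function $\psi$ is continuous. For $k=1$ this is the Sobolev embedding. For $k=0$ it follows from \eqref{inv}, because $\sigma\in L^1$. Shrink $I$ so that $|\psi|$ is bounded above and below on it.

For $k=0$ we need an initial decay estimate. Put $u=\log|\psi|$ and let $P_q=g_q/|\psi(q)|^2$, a probability density. The functions $\hat P_q=mK_q/|\psi(q)|^2$ are equicontinuous at $0$ for almost all $q$ in the support of $\chi$. The $P_q$ are therefore tight, and their medians are bounded. From $1-x\le-\log x$ we get
\[
0\le1-|\hat P_q(y)|^2\le2\big(2u(q)-u(q+y)-u(q-y)\big)-2\log|m(y)| .
\]
The integral of the right side against $\chi$ is $O(y^2)$: move the second difference onto $\chi$, and use that $\log|m|$ is smooth, even and zero at $0$. Now $|\hat P_q|^2$ is the characteristic function of the difference of two independent samples from $P_q$. Dividing by $y^2$ and using Fatou's lemma gives $\int\chi\operatorname{Var}(P_q)\,dq<\infty$. A mean lies within one standard deviation of a median, so $\int c^2\sigma<\infty$. Thus $D(2)$ holds, and $\psi\in H^1_{\rm loc}(I)$ by Step 1.

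In both settings we now have $\psi\in H^\tau_{\rm loc}(I)$ for some $\tau>1/2$. Steps 1 and 2 improve $\tau$ to any number below $2\tau-\frac12$. Iteration shows that $\psi\in C^\infty(I)$ and that $D(\nu)$ holds for all $\nu$. Consequently, for almost every $q$, all moments of $|g_q|$ are finite and \eqref{basic} holds pointwise.

\medskip\noindent\emph{Step 4: analyticity.}
Put $M_l(q)=\int|c|^l|g_q|\,dc/l!$. Comparing Taylor coefficients in \eqref{basic} gives, for even $N\ge2$,
\[
\gamma_N(q):=\frac{i^{-N}f_q^{(N)}(0)}{N!}=M_{N-k}(q)\ge0 .
\]
Also $|f_q^{(n)}(y)|/n!\le M_n+kM_{n-1}$. The inequality of arithmetic and geometric means gives $M_l\le M_{l-1}+M_{l+1}$. Hence, for $n\ge4$,
\begin{equation}\label{dom}
\frac{|f_q^{(n)}(y)|}{n!}\le2\sum_{\substack{n-1\le N\le n+2\\ N\ \rm even}}\gamma_N(q).
\end{equation}

Take a compact interval $J\subset I$ so short that $m(y)\overline{\psi(t')}$ differs from a fixed nonzero number by less than half its modulus for $|y|\le|J|$ and $t'\in J$. Put
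\[
b_j=\max_J\frac{|\psi^{(j)}|}{j!},\qquad m_l=\max_{|y|\le|J|}\frac{|m^{(l)}(y)|}{l!},\qquad e_j=\frac{B^{(j-3)_+}}{(j+1)^2},
\]
and $A=\max_{j\le3}(j+1)^2b_j$. We prove by induction that $b_j\le Ae_j$ for all $j$ if $B\ge1$ is large enough. Below, the constants $C$ depend on neither $n$ nor $B$.

Assume the bound for $j<n$, where $n\ge4$. For large $B$, Cauchy's estimates give $m_l\le CB^{(l-6)_+}(l+1)^{-2}$. If $i,j<n$ and $i+j+l\le n+2$, then
\[
(i-3)_++(j-3)_++(l-6)_+\le n-4 .
\]
This is immediate if at most one term is positive, and otherwise the sum is at most $i+j+l-6$. The convolution of three copies of the sequence $(j+1)^{-2}$ is at most $C(N+1)^{-2}$ at $N$. Therefore
\begin{equation}\label{low}
b_{n-1}+\sum_{\substack{i+j+l=N\\ i,j<n}}b_ib_jm_l\le\frac{Ce_n}{B}\qquad(n-1\le N\le n+2).
\end{equation}

Fix $t\in J$. Let $\chi\ge0$ be a translate of a fixed smooth bump of integral one, supported within distance $|J|/4$ of $t$ on the side of the midpoint of $J$. Then $q$ and $2q-t$ lie in $J$ for $q$ in the support of $\chi$.

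Expand $\gamma_N$ by Leibniz's rule into terms $\psi^{(i)}\overline{\psi^{(j)}}m^{(l)}(0)/(i!\,j!\,l!)$, and integrate against $\chi$. The terms with $i,j<n$ are controlled by \eqref{low}. A term with $i\ge n$ has $j+l\le2$. At most three integrations by parts lower $i$ to $n-1$ and bound that term by $Cb_{n-1}$, where $C$ involves only derivatives of $\psi$ of order at most five. Terms with $j\ge n$ are treated in the same way. So $\int\chi\gamma_N\le Ce_n/B$.

Finally, expand $f_q^{(n)}(y)/n!$ at $y=t-q$ and integrate against $\chi$. The term containing $\psi^{(n)}(t)$ is
\[
\frac{\psi^{(n)}(t)}{n!}\int\chi(q)\,m(t-q)\overline{\psi(2q-t)}\,dq ,
\]
and the modulus of this integral is at least $\kappa$ by the choice of $J$. The term containing $\overline{\psi^{(n)}(2q-t)}$ is at most $Cb_{n-1}$ after one integration by parts. All other terms are controlled by \eqref{low}. Comparison with \eqref{dom} yields $b_n\le Ce_n/B$, which is at most $Ae_n$ for large $B$. The induction is complete, and $\psi$ is analytic on $J$.
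\end{proof}

\section{Strategies at complex prices}

We write $z=q-i\lambda$ and $\psi^*(z)=\overline{\psi(\bar z)}$. The rectangle $J\times(\alpha,\beta)$ consists of the points $z$ with $q\in J$ and $\alpha<\lambda<\beta$, where always $\alpha<0<\beta$. Under (G$_0$) we put $g=T^+=T^-=V$.

We use the following classical theorem \cite[Theorem 7.1.1]{lukacs}. Suppose that the characteristic function of a finite positive measure $\mu$ agrees near $0$ with a function holomorphic in a neighbourhood of the segment $\{-i\lambda:\alpha<\lambda<\beta\}$. Then $\int e^{\lambda c}\mu(dc)<\infty$ for $\alpha<\lambda<\beta$.

\begin{proof}[Proof of Theorem~\ref{local}]
By the Lemma, $\psi$ extends holomorphically to some rectangle $J\times(\alpha,\beta)$ with $J\subset I$, and the extension is not identically zero.

\medskip\noindent\emph{Every such rectangle extends to the strip $\R\times(\alpha,\beta)$.}
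Let $q\in J$. Near $y=0$ we have $f_q(y)=m(y)\psi(q+y)\psi^*(q-y)$. If $h$ is as in Step 2, with $\delta$ small, then $h*V(q,\cdot)$ is a Schwartz function. The positivity argument of that step shows that all moments of $|g_q|$ are finite.

By \eqref{basic}, the characteristic function of the positive measure $c^kg_q\,dc$ continues holomorphically along the segment above. Hence $\int|g_q|e^{\lambda c}dc<\infty$ for $\alpha<\lambda<\beta$. The right side of \eqref{basic} thus defines a function $F_q$, holomorphic in the whole strip and equal to $f_q$ almost everywhere on $\R$.

Let $J_*\supset J$ be the largest interval over which $\psi$ extends holomorphically to $J_*\times(\alpha,\beta)$. The function
\[
z\longmapsto\frac{F_q(z-q)}{m(z-q)\,\psi^*(2q-z)}
\]
continues $\psi$ meromorphically to $(2q-J_*)\times(\alpha,\beta)$. It agrees almost everywhere with the original $\psi$ on the real axis. For fixed $z$ the denominator has only isolated zeros in $q$. Varying $q$ therefore shows that the continuation has no poles. So $J_*$ contains its reflection in every point of $J$, which means that $J_*=\R$.

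\medskip\noindent\emph{There are no zeros over $I$.}
Let $\R\times(\alpha,\beta)$ now be the largest strip of holomorphy. The preceding argument applies to every $q\in I$. For $k=1$ we have $T^+=g+|\psi(q)|^2\mathbf 1_{c<0}$. In both cases it follows that
\begin{equation}\label{lap}
\int T^+(q,c)e^{sc}dc=s^{-k}\,\Phi(s)\,\psi(q-is)\,\psi^*(q+is),\qquad0<\re s<\beta .
\end{equation}
The same formula holds for $T^-$, with $(-s)^{-k}$ and $\alpha<\re s<0$.

The function $V(q,\cdot)$ is not identically zero, because $\psi$ is analytic and nonzero. So at real $s=\lambda$ the left sides are positive, and $\psi(q-i\lambda)\ne0$ for $\lambda\ne0$. If $\psi(q)=0$, then $\int V(q,p)\,dp=0$ for $k=0$, and $T^++T^-=0$ for $k=1$. Either would force $V(q,\cdot)\equiv0$. Thus $\psi$ has no zeros in $I\times(\alpha,\beta)$, and we may write $\psi=e^\ell$ there.

The Laplace transform of a nonnegative function is logarithmically convex. Hence $2\re\ell(q-i\lambda)+\Lambda(\lambda)-k\log|\lambda|$ is convex in $\lambda$ on either side of $0$, that is,
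\begin{equation}\label{conv}
2\re\ell''(q-i\lambda)\le\Lambda''(\lambda)+\frac{k}{\lambda^2}\qquad(q\in I,\ \lambda\ne0).
\end{equation}

\medskip\noindent\emph{The strip has no boundary.}
Suppose that $\beta<\infty$. By \eqref{conv}, there is a constant $C$ such that $v=C-\re\ell''$ is a positive harmonic function for $q\in I$ and $\beta/2<\lambda<\beta$. Apply Harnack's inequality in discs of fixed radius tangent to the line $\lambda=\beta$. It gives $v=O((\beta-\lambda)^{-1})$, uniformly for $q$ in a compact subinterval of $I$. The gradient estimate for positive harmonic functions then gives
\[
|\ell'''|=|\nabla v|=O((\beta-\lambda)^{-2}).
\]
Three integrations in $\lambda$ show that $\ell$ extends continuously to $\lambda=\beta$ over this subinterval. The boundary function $\psi_\beta(q)=\psi(q-i\beta)$ is therefore continuous and has no zeros there.

Let $s\uparrow\beta$ in \eqref{lap}, using monotone convergence for $c>0$ and dominated convergence for $c<0$. We find that $T^+e^{\beta c}$ is integrable in $c$. By dominated convergence, \eqref{lap} then holds at $s=\beta+iy$ for small $y$. This places $\psi_\beta$ in the setting $k=0$ of Section~\ref{reg}, with $g$ and $m$ replaced by
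\[
\frac{\beta^k}{\Phi(\beta)}\,e^{\beta c}\,T^+(q,c)\qquad\text{and}\qquad\Big(1+\frac{iy}\beta\Big)^{-k}\frac{\Phi(\beta+iy)}{\Phi(\beta)} .
\]
By the Lemma, $\psi_\beta$ is analytic on some interval. The difference between its local holomorphic extension and $\psi$ vanishes on a boundary segment, and hence identically, by the reflection principle. So $\psi$ extends to a rectangle $J\times(\alpha,\beta+\varepsilon)$ with $J\subset I$. By the first part of the proof it extends to a wider strip, a contradiction.

Thus $\beta=\infty$. Replacing $(\psi,X)$ by $(\bar\psi,-X)$ gives $\alpha=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
If no curve overshoots, (G$_1$) holds on an interval where $\psi\ne0$. Then $\psi$ is entire and its zeros are isolated, so (G$_1$) holds on $\R$ by continuity. In both cases Theorem~\ref{local} gives $\psi=e^\ell$ with $\ell$ entire, and \eqref{conv} holds for all $q$.

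Write $\ell''=\sum a_jz^j$, $w=2\re\ell''$ and $z=re^{i\vartheta}$. All integrals below are area integrals over $|z|<R$, with $R\to\infty$. Convexity gives $\Lambda'(\pm R)=O(R^d)$, so $\iint\lambda^2\Lambda''=O(R^{d+3})$. Orthogonality in $\vartheta$ gives $\iint\lambda^2w=O(R^6)$. By \eqref{conv},
\[
\iint\lambda^2|w|\le2\iint(k+\lambda^2\Lambda'')-\iint\lambda^2w=O(R^{d+4}).
\]
On the other hand, for $n\ge3$,
\[
\iint\lambda^2w\,e^{-in\vartheta}=\frac\pi2\Big(\frac{2a_nR^{n+4}}{n+4}-\frac{a_{n-2}R^{n+2}}{n+2}-\frac{a_{n+2}R^{n+6}}{n+6}\Big).
\]
Hence $a_{n+2}=0$ for large $n$, and $\ell''$ is a polynomial.

Suppose that its degree is $j\ge1$. Choose $\vartheta$ with $\sin\vartheta\ne0$ and $\re(a_je^{ij\vartheta})>0$. Along this ray \eqref{conv} gives $\Lambda''(\lambda)\ge\kappa|\lambda|^j$ for all large $\lambda$ of one sign. Then $\Lambda(\lambda)\ge\kappa|\lambda|^{j+2}$ for those $\lambda$, which forces $j+2\le d$.
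\end{proof}

Theorem~\ref{global} extends to several assets. Let $\psi\ne0$ be a Schwartz function on $\R^n$, and suppose that $W(q,\cdot)$ has a nonnegative integral over every half-space, for every $q$. The marginal of $W(q+te,\cdot)$ in a direction $e$ is the Wigner function of $t\mapsto\psi(q+te)$. So the restriction of $\psi$ to each line is zero or Gaussian. The lines through a point where $\psi\ne0$ show that $\psi$ has no zeros. All third directional derivatives of $\log\psi$ then vanish, and $\psi$ is Gaussian.

\section{Limits of the paradox}

\begin{theorem}\label{sharp}
There is a noise with $\Lambda(\lambda)\le C(1+|\lambda|^3)$ for which the non-Gaussian strategy $\psi(q)\propto\exp(iq^3-q^2/2)$ has $V\ge0$ everywhere.
\end{theorem}

Replacing $\psi(q)$ by $\psi(\varepsilon q)$ and $X$ by $\varepsilon X$ makes the coefficient of $|\lambda|^3$ as small as we wish. The hypothesis $\Lambda=o(|\lambda|^3)$ is therefore sharp. The construction is modelled on the Wigner-positive states produced by a balanced beam splitter \cite{vhc}.

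\begin{proof}
Let $\varphi(z)=\operatorname{Ai}(z^2)$. This is an even entire function, real on $\R$, and
\begin{equation}\label{airy}
|\varphi(x+iy)|\le C\exp(-\kappa|x|^3+C|y|^3).
\end{equation}
For $|y|\le|x|/2$ this follows from the asymptotics of the Airy function, which give $|\varphi|\le C\exp(-|x|^3/6)$. Elsewhere it follows from the general bound $|\varphi(z)|\le C\exp(\frac23|z|^3)$.

Put $Y_u(x)=\varphi(x+u)\varphi(x-u)$. Since $\varphi$ is even,
\[
\Gamma(u,x,y):=Y_u(x+y)\,Y_u(x-y)=Y_x(u+y)\,Y_x(u-y).
\]
Define
\[
m(y)=Z^{-1}\iint\Gamma(u,x,y)\,e^{6ix^2y}\,du\,dx ,
\]
where $Z>0$ is chosen so that $m(0)=1$.

For any $Y\in L^2$ the function $y\mapsto\int Y(x+y)\overline{Y(x-y)}\,dx$ is positive definite. Use the second form of $\Gamma$ and integrate in $u$ first. This shows that $m$ is positive definite, so it is the characteristic function of a noise $X$. By \eqref{airy}, $m$ is entire. The inequality $6x^2|\lambda|\le\varepsilon|x|^3+C_\varepsilon|\lambda|^3$ gives $\Phi(\lambda)=m(-i\lambda)\le Ce^{C|\lambda|^3}$.

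Now use the first form of $\Gamma$ and the identity $(x+y)^3-(x-y)^3=6x^2y+2y^3$. With $\tilde Y_u(x)=Y_u(x)e^{ix^3}$ we get
\[
m(y)e^{2iy^3}=Z^{-1}\iint\tilde Y_u(x+y)\overline{\tilde Y_u(x-y)}\,dx\,du ,
\]
which is positive definite as well. Finally,
\[
f_q(y)\propto e^{-q^2}\cdot e^{-y^2}\cdot e^{6iq^2y}\cdot m(y)e^{2iy^3}
\]
is a product of positive definite functions of $y$. Hence $V\ge0$.
\end{proof}

Four short examples show the role of the other hypotheses. Let $G$ be the normal density with $\hat G(y)=e^{-y^2}$.

\emph{A second integration can hide the paradox.} The first excited strategy $\psi\propto qe^{-q^2/2}$ has $W\propto e^{-q^2}(q^2G+G'')$. Therefore
\[
\int(\pm(p-c))_+W\,dp\ \propto\ e^{-q^2}\Big(q^2\!\int(\pm(p-c))_+G\,dp+G(c)\Big)>0 .
\]
This strategy also has $W\ge0$ for $q^2\ge1/2$. So the conclusion of Theorem~\ref{local} cannot be replaced by Gaussianity.

\emph{Both inequalities in {\rm(G$_1$)} are needed.} The strategy $\psi\propto1/(q+i)$ is not entire. It has $W\propto e^{-p}\sin(qp)/q$ for $p>0$ and $W=0$ for $p<0$. Since $e^{-p}$ decreases, $T^-\ge0$ everywhere.

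\emph{Theorem~\ref{local} needs all exponential moments.} Let $a>0$ and $\psi\propto(q-ia)e^{-q^2/2}$. Take $m(y)=(1+iy/a)^{-2}$, a gamma noise with an exponential tail of rate $a$. Then $f_q\propto(a^2+q^2m(y))e^{-q^2-y^2}$ is positive definite, although $\psi$ has a complex zero.

\emph{Overshoot is stronger than non-monotonicity.} Mix the ground and first excited strategies with weights $1/3$ and $2/3$. The Wigner function is proportional to $e^{-q^2}((1+4q^2)G+4G'')$, which is negative at the origin. Yet
\[
T^-\propto e^{-q^2}\Big((1+4q^2)\int_{-\infty}^cG+4G'(c)\Big)\ge0,
\]
because $G'\ge0$ for $c\le0$ and $|G'|\le(8\pi e)^{-1/2}<1/8$ everywhere. By symmetry $T^+\ge0$. This mixed market is a giffen without overshoot, so purity is essential in Theorem~\ref{global}.

\section{Summary and outlook}

Among pure strategies of finite risk, only the Gaussian ones have conditional curves whose values can all be read as probabilities. This remains true under price noise up to the sharp tail exponent $3/2$. For a strategy that is not entire, the overshoot occurs at a dense open set of the prices at which it trades.

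We have not settled the overshoot statement for strategies that lie in no $H^\tau$ with $\tau>1/2$. There the integrals defining the curves need not converge absolutely, and our theorems give only the negativity of $V$. It would also be of interest to describe all strategies whose paradox is hidden by a second integration. These are the strategies that assign nonnegative conditional values to every call and put option on $p$.

\end{document}
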